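# Adaptive Bayesian forests in sup-norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study posterior contraction in supremum norm for sums of random trees, the priors behind Bayesian additive regression trees (BART). Published rates for these priors concern Hellinger and $L^2$ distances. We prove that a forest with midpoint splits, Gaussian leaves and a geometric number of trees contracts in supremum norm at the minimax rate, up to a factor $n^{o(1)}$. A single prior adapts to anisotropic, additive and mixed smoothness, in any fixed dimension and with no lower bound on the smoothness. This holds in density estimation, and in Gaussian and logistic regression with an unknown random design. The prior has split probabilities that decrease in steps. With the usual split probabilities of BART and a depth limit selected from the data, only a power of $\log n$ is lost. The proofs use neither tests nor independence between basis coefficients.

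## 1. Introduction

Our problem is to estimate a function $f_0$ on $[0,1)^d$, uniformly over its domain, from $n$ independent observations. The function may be a log-density, a regression function or a conditional log-odds. We model it a priori as a sum of random trees and study the frequentist behaviour of the posterior.

The standard route to posterior rates goes through tests and prior mass (Ghosal, Ghosh and van der Vaart, 2000). In supremum norm it gives suboptimal rates (Giné and Nickl, 2011; Hoffmann, Rousseau and Schmidt-Hieber, 2015). Optimal rates have instead been proved for particular priors, first for known smoothness (Castillo, 2014). Adaptation was then obtained with spike-and-slab priors in white noise (Hoffmann et al., 2015), in anisotropic regression (Yoo, Rivoirard and Rousseau, 2017) and in density estimation (Castillo and Mismer, 2021; Naulet, 2022). Naulet identifies the need for independent wavelet coefficients as the main limitation of his method. Extending posterior contraction theory to such losses is still listed as a major open problem by Maleki et al. (2026).

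Forests (Chipman, George and McCulloch, 2010) are among the most used nonparametric priors, and they are far from having independent coefficients. Their leaves overlap, and a given function has many representations. Their known rates are in Hellinger or $L^2$ distances (Linero and Yang, 2018; Ročková and Saha, 2019; Ročková and van der Pas, 2020; Jeong and Ročková, 2023; Heo and Jeong, 2026). Castillo and Ročková (2021) raised the question of supremum-norm rates for Bayesian CART and BART, and answered it for a single tree. Their results, like those of Castillo and Randrianarisoa (2022) and Ročková and Rousseau (2024), are essentially univariate and rely on the correspondence between the nodes of one tree and a wavelet basis. We know of no published supremum-norm rate for a sum of trees with freely chosen split directions.

We prove such rates. Suppose that $f_0$ is a finite sum of anisotropic Hölder functions, each depending on an unknown subset of the variables. Let $s$ be the smallest value of $(\sum_i1/\alpha_i)^{-1}$ among the components, where the $\alpha_i$ are the exponents of a component in its own variables. We exhibit one forest prior whose posterior contracts in supremum norm at rate
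$$
n^{-s/(2s+1)+o(1)}
$$
for every $s>0$. The exponent is the minimax one. The same posterior gives adaptive confidence bands under self-similarity. For the usual split probabilities we prove a supremum-norm oracle inequality, simultaneously over depth limits, and deduce adaptation up to logarithmic factors.

The argument has three parts. First, because a tree can always be appended to the forest, posterior draws nearly solve the score equations. They thus satisfy constraints like those of the Dantzig selector (Candès and Tao, 2007; for its sup-norm analysis see Lounici, 2008). This step is related to the shift of the parameter used by Castillo (2014), but needs no preliminary contraction result. Second, the score equations are stable in supremum norm on the span of all trees of a given depth. This span is a hyperbolic wavelet space, as used for thresholding by Neumann (2000). Third, leaves that are too deep can be traded for a controlled number of shallow trees, so the posterior discards them.

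## 2. Sums of random trees

### 2.1. Sampling models

Write $L=\log n$, let $\mathbf X_n$ denote the data, and let $\mathbb P_n$ be the empirical measure of $X_1,\dots,X_n\in[0,1)^d$.

*Density estimation.* The $X_i$ are independent with density $e^{f_0}$. A function $f$ defines the log-density $\bar f=f-\log\int e^f$ and the log-likelihood $\ell_n(f)=\sum_i\bar f(X_i)$. We set $b=\exp$, let $\nu$ be Lebesgue measure, and put $Z(u)=\mathbb P_nu$.

*Regression.* The pairs $(X_i,Y_i)$ are independent. The $X_i$ have an unknown density $q$, which is Hölder continuous with some positive exponent and bounded away from zero. Given $X_i$, the response is either $N(f_0(X_i),1)$ or Bernoulli with log-odds $f_0(X_i)$. Accordingly $b(t)=t^2/2$ or $b(t)=\log(1+e^t)$, and
$$
\ell_n(f)=\sum_i\{Y_if(X_i)-b(f(X_i))\}.
$$
We set $\bar f=f$, $\nu=\mathbb P_n$ and $Z(u)=n^{-1}\sum_iY_iu(X_i)$.

In every model, the *score* at a function $F$ is the linear functional
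$$
S_F(u)=Z(u)-\nu\big(b'(F)u\big).
$$

### 2.2. Forest priors

A dyadic box is a product of half-open dyadic intervals. It has *depth* $k$ if its volume is $2^{-k}$. Fix an integer $r\ge1$. On a dyadic box $B$, consider the $r^d$ tensor products of Legendre polynomials of degree less than $r$, transported to $B$, normalized to have supremum norm one, and extended by zero. We call these the *atoms* on $B$. One of them is $\mathbf 1_B$.

Fix $\tau>0$, $\rho\in(0,1)$, a sequence $(p_k)$ and a depth limit $K$. A random tree is grown from the root $[0,1)^d$. Independently for all nodes, a node of depth $k<K$ is split with probability $p_k$, at the midpoint of a uniformly chosen side. Nodes of depth $K$ are not split. Each leaf carries a combination of its atoms with independent $N(0,\tau^2)$ coefficients. Let $Q$ be the law of the resulting function. The prior $\Pi_K$ is the law of
$$
f=g_1+\dots+g_T,\qquad g_t\overset{iid}{\sim}Q,\qquad \Pr(T=t)=(1-\rho)\rho^{t-1},\quad t\ge1 .
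$$

The case $r=1$ gives the constant leaves of BART. Polynomial leaves, as in Prado, Moral and Parnell (2021), serve only to reach smoothness above one. A prior on $T$ also appears in Ročková and van der Pas (2020).

**Assumption 1.** The $p_k$ lie in $(0,1)$, do not depend on $n$, and are at most $2/5$ for all large $k$.

We consider two kinds of split probabilities. They are *usual* if $p_k\ge\gamma^{k+1}$ for some $\gamma>0$. This covers the BART default $0.95(1+k)^{-2}$ and geometric decay. They are *tiered* if
$$
p_k=e^{-\kappa_i}\quad\text{for } i^2\le k<(i+1)^2,\qquad \kappa_i=\exp\{i\log^2(i+1)\}. \tag{2.1}
$$
The largest depth limit that we use is
$$
K_n=\lfloor(1-L^{-1/4})\log_2n\rfloor ,
$$
so that $2^{K_n}\le n\exp(-L^{3/4})$.

### 2.3. Adaptation and optimality under supremum loss

Let $V_j$ be the space of functions on $[0,1)$ that are polynomials of degree less than $r$ on each dyadic interval of length $2^{-j}$. Put $W_0=V_0$ and $W_j=V_j\ominus V_{j-1}$. For $j\in\mathbb Z_+^d$, let $|j|=\sum_ij_i$ and let $D_j$ be the orthogonal projection on $W_{j_1}\otimes\dots\otimes W_{j_d}$.

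**Definition 2.1.** For $s,R>0$, the class $\Sigma(s,R)$ consists of the functions $f_0=\sum_jD_jf_0$ with $\|D_jf_0\|_\infty\le R2^{-s|j|}$ for all $j$. In density estimation we also require $\int e^{f_0}=1$.

Suppose that a function depends only on the variables in a set $I$, and is $\alpha_i$-Hölder in $x_i$ with $0<\alpha_i\le r$. Then $D_j$ annihilates it unless $j$ is supported in $I$. For such $j$, polynomial approximation in one variable bounds its image by a multiple of
$$
\min_{i\in I}2^{-\alpha_ij_i}\le2^{-s|j|},\qquad 1/s=\sum_{i\in I}1/\alpha_i .
$$
So, for suitable $R$, the class contains all the sums described in the introduction. Isotropic smoothness $\alpha$ corresponds to $s=\alpha/d$, and additive models to $s=\alpha$. Applying the same bound in all variables at once shows that dominating mixed smoothness $\alpha\le r$ also gives $s=\alpha$.

No procedure converges faster than $n^{-s/(2s+1)}$ on $\Sigma(s,R)$, by a two-point argument with one wavelet. On anisotropic Hölder balls the minimax rate is $(\log n/n)^{s/(2s+1)}$; see Lepski (2013) for densities.

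The following is our main result.

**Theorem 2.1.** *Let $\Pi=\Pi_{K_n}$ have the tiered split probabilities (2.1), and put*
$$
\varepsilon_n(s)=n^{-s/(2s+1)}\exp\{\sqrt{\log n}\,(\log\log n)^2\}.
$$
*In each model of Section 2.1, for all $d\ge1$, $s>0$ and $R>0$,*
$$
\lim_{n\to\infty}\ \sup_{f_0\in\Sigma(s,R)}\mathbb E_{f_0}\Pi\big(\|\bar f-f_0\|_\infty>\varepsilon_n(s)\mid\mathbf X_n\big)=0 .
$$

Since $f_0$ is bounded, the same rate, up to a constant, holds for the density and for the success probability.

Let $H_K$ be the span of the atoms of depth at most $K$, and let $e_K=\min_{u\in H_K}\|u-f_0\|_\infty$. The next statement uses a self-similarity condition in the spirit of Giné and Nickl (2010). Let $\hat f(x)$ be a posterior median of $\bar f(x)$. Let $\hat k$ be a posterior median of the depth of the deepest leaf, and put $\hat\sigma_n=e^{L^{2/3}}(2^{\hat k}/n)^{1/2}$.

**Corollary 2.1.** *In the setting of Theorem 2.1, fix $c_0>0$. Uniformly over the $f_0\in\Sigma(s,R)$ with $e_K\ge c_02^{-sK}$ for all $K$, the following holds with probability tending to one. The band $\hat f\pm\hat\sigma_n$ contains $f_0$, has posterior probability $1-o(1)$, and satisfies $\hat\sigma_n\le n^{-s/(2s+1)+o(1)}$.*

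For the usual split probabilities we select the depth limit by a rule in the spirit of Lepski (1991); compare Yoo and van der Vaart (2017). Let $\hat K$ be the smallest $K\le K_n$ for which some $F\in H_K$ satisfies
$$
|S_F(\phi)|\le L\sqrt{|B|/n}\quad\text{for all atoms $\phi$ on all boxes $B$ of depth at most }K_n. \tag{2.2}
$$
Put $\hat K=K_n$ if there is no such $K$.

**Theorem 2.2.** *Take usual split probabilities satisfying Assumption 1, and let $s,R>0$ and $\eta\in(0,1)$. There is a constant $C$ such that, with probability tending to one uniformly over $\Sigma(s,R)$, the following hold in each model.*

*(i) For all $K\le(1-\eta)\log_2n$ such that $e_K\le n^{-\eta}$,*
$$
\Pi_K\big(\|\bar f-f_0\|_\infty>L^C(\sqrt{2^K/n}+e_K)\mid\mathbf X_n\big)\le2/n .
$$

*(ii) With the selected depth limit,*
$$
\Pi_{\hat K}\big(\|\bar f-f_0\|_\infty>L^Cn^{-s/(2s+1)}\mid\mathbf X_n\big)\le2/n .
$$

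Section 3 states the intermediate results and Section 4 discusses their scope. Section 5 deduces the results above. The intermediate results are proved in Sections 6 and 7.

## 3. Main ideas behind the proof of Theorem 2.1

### 3.1. Notations

Constants $c,C>0$ may change from line to line. They depend only on $d,s,R,q$, on the fixed parameters of the prior, and on $\eta$ in Theorem 2.2. We always take $n$ larger than such a constant. The bracket $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_1$, $\|\cdot\|_2$ refer to Lebesgue measure, and $P_K$ is the orthogonal projection on $H_K$. For a function $v$ and a measure $\mu$, we write $v\mu$ for the functional $u\mapsto\mu(vu)$. We use the same letter for a forest and for the function it defines. Put
$$
\lambda_K=L+\max_{k<K}\log(1/p_k),\qquad \mu_0=b''(f_0)\nu ,
$$
with $\lambda_0=L$. Let $\omega=e^{f_0}$ in density estimation and $\omega=b''(f_0)q$ in regression.

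### 3.2. Change of parameterization

For $j\ge1$, the space $W_j$ has an orthonormal basis obtained by rescaling $r$ fixed functions to each dyadic interval of length $2^{1-j}$ (Alpert, 1993). For $r=1$ this is the Haar basis. Tensor products give an orthonormal basis $\{\psi\}$ of $L^2[0,1)^d$. We write $|\psi|=|j|$ if $\psi$ is in the range of $D_j$, and call this its *level*. The following facts are immediate from the construction.

- **(B1)** $\|\psi\|_\infty\le C2^{|\psi|/2}$, and $\psi$ is supported in a dyadic box of volume at most $C2^{-|\psi|}$. Each point lies in at most $C(K+1)^d$ of these boxes with $|\psi|\le K$.
- **(B2)** $\psi$ is a combination of at most $C$ atoms of depth $|\psi|$, with coefficients bounded by $C2^{|\psi|/2}$.
- **(B3)** An atom $\phi$ of depth $k$ has at most $C(k+1)^d$ nonzero coefficients. They all have level at most $k$, and $|\langle\phi,\psi\rangle|\le C2^{-|\psi|/2}$.

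Thus $H_K$ is spanned by the $\psi$ with $|\psi|\le K$. On $\Sigma(s,R)$ we have $\|f_0\|_\infty\le C$ and $e_K\le C(K+1)^{d-1}2^{-sK}$. For a linear functional $\sigma$, set
$$
\|\sigma\|_K=\max_{|\psi|\le K}2^{|\psi|/2}|\sigma(\psi)| .
$$
By (B1),
$$
\Big\|\sum_{|\psi|\le K}\sigma(\psi)\psi\Big\|_\infty\le C(K+1)^d\|\sigma\|_K,\qquad \|P_Kv\|_\infty\le C(K+1)^d\|v\|_\infty. \tag{3.1}
$$

We need only a lower bound on increments of the likelihood. For bounded $f$ and $z$,
$$
\begin{aligned}
\ell_n(f+z)-\ell_n(f)&\ge nZ(z)-n\nu\{b(\bar f+z)-b(\bar f)\}\\
&\ge nS_{\bar f}(z)-\tfrac n2e^{\|z\|_\infty}\nu\{b''(\bar f)z^2\}.
\end{aligned}\tag{3.2}
$$
The first line is an equality in regression, and follows from $\log x\le x-1$ in density estimation. The second uses $|b'''|\le b''$.

### 3.3. Guidelines for the proof and intermediate contraction results

All arguments take place on one event. Let $\mathcal G$ be the set of forests with at most $n^2$ leaves in total and all leaf coefficients in $[-n,n]$.

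**Lemma 3.1.** *There is an event $\Omega_n$, whose probability tends to one uniformly over $\Sigma(s,R)$, on which the following hold.*

*(a) For every box $B$ of depth at most $K_n$ and every atom $\phi$ on $B$, we have $\mathbb P_n(B)\le C|B|$ and $|S_{f_0}(\phi)|\le C\sqrt{L|B|/n}$. In regression, $\sum_iY_i^2\le Cn$.*

*(b) For $K\le K_n$ and $u\in H_K$, we have $|\mu_0(u^2)-\int\omega u^2|\le L^d\sqrt{2^K/n}\,\|u\|_2^2$.*

*(c) For $K\le K_n$, we have $\Pi_K(\mathcal G^c\mid\mathbf X_n)\le1/n$.*

By (a), (B1) and (B2), on $\Omega_n$ and for $|\psi|,K\le K_n$,
$$
\nu(|\psi|)\le C2^{-|\psi|/2},\qquad \|v\nu\|_K\le C\|v\|_\infty,\qquad |S_{f_0}(\psi)|\le C\sqrt{L/n}. \tag{3.3}
$$

If the score were large along some atom, appending one tree that approximates a multiple of this atom would raise the likelihood by more than the tree costs under the prior. This gives the first step.

**Theorem 3.1.** *Suppose that Assumption 1 holds, that $K\le K'\le K_n$, and that $L\lambda_K2^K\le n$. On $\Omega_n$, with $\Pi_{K'}(\cdot\mid\mathbf X_n)$-probability at least $1-2/n$, the forest is in $\mathcal G$ and*
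$$
\|S_{\bar f}-S_{f_0}\|_K\le C\sqrt{L\lambda_K2^K/n}. \tag{3.4}
$$

The second step inverts the score on $H_K$. Write $2^K=n^{1-\eta_K}$ and $\Lambda_K=L^{C_0/\eta_K}$, where $C_0\ge1$ is a large enough constant.

**Lemma 3.2.** *On $\Omega_n$, the following hold for all $K\le K_n$.*

*(i) $\|u\|_\infty\le\Lambda_K\|u\mu_0\|_K$ for all $u\in H_K$.*

*(ii) Let $F$ be bounded, with $\delta:=\|S_F-S_{f_0}\|_K+e_K\le\Lambda_K^{-3}$. There is a unique $F_K\in H_K$ such that $S_{F_K}=S_F$ on $H_K$, and $\|F_K-f_0\|_\infty\le C\Lambda_K\delta$. In particular $F_K=F$ if $F\in H_K$.*

These two steps suffice when the depth limit is right. For adaptation we must show that the posterior finds the right depth by itself. Deep leaves cannot simply be deleted, because they may combine into a useful coarse function or cancel leaves of other trees. We shall replace $m$ of them by $L^Cm$ shallow trees at a small cost in likelihood. The jumps in (2.1) make this trade profitable.

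**Theorem 3.2.** *Let $\Pi$ be as in Theorem 2.1. Let $i$ be the smallest integer with $2^{i^2}\ge n^{1/(2s+1)}$. On $\Omega_n$, the posterior probability that some leaf has depth greater than $i^2$ is at most $5/n$.*

## 4. Discussion

**Independence and tests.** Naulet (2022) bounds the denominator of Bayes' formula by factorizing the prior over sets of wavelet coefficients. Here the denominator is compared directly with the numerator, through the domination
$$
\Pi_K*Q^{*t}\le\rho^{-t}\Pi_K. \tag{4.1}
$$
This follows from $\Pi_K=\sum_{T\ge1}(1-\rho)\rho^{T-1}Q^{*T}$, and it holds whatever the law $Q$ of one summand. Beyond (4.1) and crude tail bounds, Theorem 3.1 only needs $Q$ to charge small neighbourhoods of multiples of atoms.

**The factor $n^{o(1)}$.** The steps in (2.1) are used only in Theorem 3.2. Each jump must exceed a power of $\log n$, and some jump must lie just above the unknown optimal depth. These two requirements produce the factor in $\varepsilon_n(s)$. We do not know whether the usual split probabilities adapt without a selected depth limit. The powers of $\log n$ in Theorem 2.2 are not optimized, and for univariate densities Naulet's spike-and-slab rates have sharper logarithmic factors.

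**Differences from default BART.** We use midpoint splits, a prior on $T$, a leaf variance that is not rescaled by $T$, and a known noise variance. The theorems say nothing about a fixed number of trees, uniformly distributed cut points, or a dimension growing with $n$.

## 5. Proofs of Theorems 2.1 and 2.2

We work on $\Omega_n$.

*Proof of Theorem 2.1.* Let $K=i^2$ be as in Theorem 3.2. Then $i\asymp\sqrt L$ and $\eta_K\to2s/(2s+1)$. Hence $K<K_n$, and
$$
\Lambda_K\le L^C,\qquad e_K\le L^C\sqrt{2^K/n},\qquad 2^K\le4^in^{1/(2s+1)},\qquad \lambda_K\le\lambda_{K_n}\le e^{\sqrt L\log^2L}. \tag{5.1}
$$
By Theorems 3.1 and 3.2, with posterior probability at least $1-7/n$, we have $\bar f\in H_K$ and (3.4) holds. Lemma 3.2(ii) then gives
$$
\|\bar f-f_0\|_\infty\le L^C\sqrt{\lambda_K2^K/n}\le L^C2^ie^{\frac12\sqrt L\log^2L}n^{-s/(2s+1)}\le\varepsilon_n(s).\qquad\square
$$

*Proof of Corollary 2.1.* Let $k(f)$ be the depth of the deepest leaf. On the set of forests used above, $k(f)\le i^2$ and
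$$
c_02^{-sk(f)}\le e_{k(f)}\le\|\bar f-f_0\|_\infty\le\varepsilon_n(s).
$$
This set has posterior probability above $1/2$. So $\|\hat f-f_0\|_\infty\le\varepsilon_n(s)$ and $(c_0/\varepsilon_n(s))^{1/s}\le2^{\hat k}\le2^{i^2}$. It follows that
$$
2\varepsilon_n(s)\le\hat\sigma_n\le e^{2L^{2/3}}n^{-s/(2s+1)},
$$
which gives the three claims. $\square$

*Proof of Theorem 2.2.* Here $\lambda_K\le CL$. In (i), $\Lambda_K\le L^{C_0/\eta}$ and $\bar f\in H_K$, so the claim follows from Theorem 3.1 and Lemma 3.2(ii).

For (ii), let $K^*$ be the smallest integer with $2^{K^*}\ge(nL^{C_1})^{1/(2s+1)}$. Apply Lemma 3.2(ii) at depth $K^*$ with $F=f_0$. It gives $F^*\in H_{K^*}$ such that $S_{F^*}=S_{f_0}$ on $H_{K^*}$ and $\|F^*-f_0\|_\infty\le L^C2^{-sK^*}$, where $C$ does not depend on $C_1$. If $C_1$ is large, then for an atom $\phi$ on a box $B$ of depth in $(K^*,K_n]$,
$$
|S_{F^*}(\phi)-S_{f_0}(\phi)|\le|B|\,L^C2^{-sK^*}\le\sqrt{|B|/n}.
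$$
By Lemma 3.1(a), $F^*$ satisfies (2.2). Therefore $\hat K\le K^*$.

Now let $F\in H_{\hat K}\subset H_{K^*}$ satisfy (2.2). By (B2) and (3.3), $\|S_F-S_{f_0}\|_{K^*}\le CL\sqrt{2^{K^*}/n}$. Lemma 3.2(ii) at depth $K^*$ yields
$$
e_{\hat K}\le\|F-f_0\|_\infty\le L^Cn^{-s/(2s+1)}.
$$
Part (i) holds simultaneously in $K$, so we may apply it to $K=\hat K$, with $\eta=s/(2s+2)$. $\square$

## 6. Proofs of Theorems 3.1 and 3.2

We work on $\Omega_n$. Let $\Pi$ be the prior under consideration and put $M_n=\int e^{\ell_n}d\Pi$.

### 6.1. Appending trees

Define $I_t(f)=\int e^{\ell_n(f+g)}Q^{*t}(dg)$. By (4.1),
$$
\int I_t\,d\Pi\le\rho^{-t}M_n. \tag{6.1}
$$

**Lemma 6.1.** *Let $K$ be at most the depth limit, which is at most $K_n$. Let $u=\sum_{l=1}^tc_l\phi_l$, where $t\le n^3$ and the $\phi_l$ are atoms of depth at most $K$. If $\|f+u\|_\infty\le n^4$, then*
$$
e^{\ell_n(f+u)}\le\exp\Big\{CtL\lambda_K+\tau^{-2}\sum_lc_l^2\Big\}\,I_t(f).
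$$

*Proof.* Consider a tree whose only splits form a path to the box of $\phi_l$. It has at most $K\le2L$ splits and $K+1$ leaves, so its shape has probability at least $e^{-CL\lambda_K}$. Require each of its coefficients to be within $r^{-d}n^{-9}$ of its target, which is $c_l$ for $\phi_l$ and zero otherwise. This has conditional probability at least $\exp(-CL^2-c_l^2/\tau^2)$, and it implies that the tree is uniformly within $n^{-9}$ of $c_l\phi_l$. Hence
$$
Q^{*t}\big(\|g-u\|_\infty\le n^{-6}\big)\ge\exp\Big\{-CtL\lambda_K-\tau^{-2}\sum_lc_l^2\Big\}.
$$
On this event $|\ell_n(f+g)-\ell_n(f+u)|\le1$ in each model. In regression this uses $\|f+u\|_\infty\le n^4$ and Lemma 3.1(a). $\square$

### 6.2. Proof of Theorem 3.1

Let $\phi$ be an atom on a box $B$ of depth at most $K$, and let $|a|\le1$. On $\mathcal G$ we have $\|f\|_\infty\le r^dn^3$. Lemma 6.1 with $t=1$, together with (6.1), gives
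$$
\int_{\mathcal G}e^{\ell_n(f+a\phi)-\ell_n(f)}\,\Pi(df\mid\mathbf X_n)\le e^{CL\lambda_K}.
$$
By Markov's inequality, outside a subset of $\mathcal G$ of posterior probability at most $n^{-3}$,
$$
\ell_n(f+a\phi)-\ell_n(f)\le CL\lambda_K. \tag{6.2}
$$
Put $a_B=\{L\lambda_K/(n|B|)\}^{1/2}\le1$. There are at most $n$ atoms of depth at most $K_n$. By Lemma 3.1(c) and a union bound, with posterior probability at least $1-2/n$, the forest is in $\mathcal G$ and (6.2) holds for all atoms of depth at most $K$ and all $a\in\{-1,a_B,-a_B\}$. Fix such a forest.

We first check that $\nu\{b''(\bar f)\mathbf 1_B\}\le C|B|$. In regression this follows from $b''\le1$. In density estimation, the first line of (3.2) with $z=-\mathbf 1_B$ gives
$$
(1-e^{-1})\int_Be^{\bar f}\le\mathbb P_n(B)+CL\lambda_K/n\le C|B| .
$$
The second line of (3.2) with $z=\pm a_B\phi$ now gives
$$
na_B|S_{\bar f}(\phi)|\le CL\lambda_K+Cna_B^2|B| .
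$$
That is, $|S_{\bar f}(\phi)|\le C\sqrt{L\lambda_K|B|/n}$. By (B2), $|S_{\bar f}(\psi)|\le C\sqrt{L\lambda_K/n}$ for $|\psi|\le K$. With (3.3), this proves (3.4). $\square$

### 6.3. Replacing deep leaves

In the rest of this section the prior is tiered, $K=i^2$ and $\lambda=\lambda_K$. A leaf is *deep* if its depth exceeds $K$. Let $\mathcal E$ be the set of forests in $\mathcal G$ that satisfy (3.4) both at depth $K$ and at depth $K_n$. Theorem 3.1 applies at both depths by (5.1), so $\mathcal E$ has posterior probability at least $1-4/n$.

We have $\Lambda_{K_n}\le\exp(C_0L^{1/4}\log L)$ and $e_{K_n}\le n^{-s/2}$. Lemma 3.2(ii) at depth $K_n$ therefore gives the preliminary bound
$$
\|\bar f-f_0\|_\infty\le\zeta:=\exp(-L^{3/4}/3)\qquad\text{on }\mathcal E. \tag{6.3}
$$

**Lemma 6.2.** *Let $f\in\mathcal E$ have $m\ge1$ deep leaves, and let $g$ be the sum of the functions that they carry. There is a combination $v$ of at most $L^Cm$ atoms of depth at most $K$, with coefficients in $[-1,1]$, such that $f'=f-g+P_Kg+v$ satisfies*
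$$
\|f'-f\|_\infty\le1,\qquad \ell_n(f')\ge\ell_n(f)-L^C\lambda m .
$$

*Proof. Step 1: linearization.* Put $h=\bar f-f_0$, and define the measure
$$
\mu=\Big(\int_0^1b''(f_0+th)\,dt\Big)\nu .
$$
Then $S_{f_0}-S_{\bar f}=h\mu$. By (6.3), the measures $\mu$, $\mu_0$ and $b''(\bar f)\nu$ have mutual densities $1+O(\zeta)$. Lemma 3.1(b) gives $\mu(u^2)\asymp\|u\|_2^2$ on $H_{K_n}$.

By (3.3), $\|u\mu_0\|_K\le\|u\mu\|_K+C\zeta\|u\|_\infty$. Since $\zeta\Lambda_K\to0$, Lemma 3.2(i) gives
$$
\|u\|_\infty\le L^C\|u\mu\|_K,\qquad u\in H_K. \tag{6.4}
$$
Let $P^\mu$ be the $L^2(\mu)$ projection on $H_K$. By (6.4) and (3.3), for every bounded $u$,
$$
\|P^\mu u\|_\infty\le L^C\|u\mu\|_K\le L^C\|u\|_\infty. \tag{6.5}
$$

*Step 2: a sparse approximation of a projection.* Let $w=g-P_Kg$, which also equals $\bar f-P_K\bar f$. By (B3), $w$ has at most $CL^dm$ nonzero coefficients, all of level in $(K,K_n]$. By the Cauchy–Schwarz inequality and (3.3),
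$$
\sum_\psi|\langle w,\psi\rangle|\le L^C\sqrt m\,\|w\|_2,\qquad \mu(|w|)\le L^C2^{-K/2}\sqrt m\,\|w\|_2. \tag{6.6}
$$
Also $\|w\|_\infty\le CL^d(\zeta+e_K)\le L^C\zeta$, by (3.1) and (6.3).

Write $P^\mu w=\sum_{|\psi|\le K}a_\psi\psi$. Let $y\in H_K$ solve $\mu(y\psi)=2^{-|\psi|/2}\operatorname{sign}(a_\psi)$ for $|\psi|\le K$. By (6.4), $\|y\|_\infty\le L^C$. Therefore
$$
\sum_\psi2^{-|\psi|/2}|a_\psi|=\mu(yP^\mu w)=\mu(yw)\le L^C2^{-K/2}\sqrt m\,\|w\|_2. \tag{6.7}
$$
In particular $\sum_\psi|a_\psi|\le L^{C_2}\sqrt m\,\|w\|_2$ for some constant $C_2$.

Let $v$ keep the $m'=\lceil L^{2C_2+2}\rceil m$ terms of $P^\mu w$ with the largest $|a_\psi|$, or all terms if there are fewer. Each discarded coefficient is at most $\sum_\psi|a_\psi|/m'$ in absolute value, so
$$
\|P^\mu w-v\|_2^2\le\Big(\sum_\psi|a_\psi|\Big)^2\Big/m'\le L^{-2}\|w\|_2^2. \tag{6.8}
$$
By (6.5) and (B1), $2^{|\psi|/2}|a_\psi|\le L^C\zeta$. So $v$ has the required form by (B2), and $\|v\|_\infty\le L^C\zeta$ by (3.1).

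*Step 3: the change in likelihood.* Put $z=w-v$, so that $f'=f-z$ and $\|z\|_\infty=o(1)$. Since $w\perp v$, we have $\|w\|_2\le\|z\|_2$. From (3.3), (6.6) and (6.7),
$$
\mu(|z|)\le L^C2^{-K/2}\sqrt m\,\|z\|_2,\qquad |S_{f_0}(z)|\le L^C\sqrt{m/n}\,\|z\|_2. \tag{6.9}
$$
Because $\bar f-w\in H_K$, we have $h-P^\mu h=(I-P^\mu)(w-f_0)$. Hence
$$
h=z+(v-P^\mu w)+\xi,\qquad \xi=P^\mu h-(I-P^\mu)f_0 .
$$
Now $\|h\mu\|_K$ is bounded by (3.4). With (6.5) and (5.1), this gives
$$
\|\xi\|_\infty\le L^C(\|h\mu\|_K+e_K)\le L^C\sqrt{\lambda2^K/n}.
$$
Multiply the decomposition of $h$ by $z$ and integrate. By (6.8) and (6.9),
$$
\mu(hz)\ge(1-C/L)\,\mu(z^2)-L^C\sqrt{\lambda m/n}\,\|z\|_2 .
$$
Finally, apply (3.2) to the increment $-z$:
$$
\begin{aligned}
\ell_n(f')-\ell_n(f)&\ge n\mu(hz)-nS_{f_0}(z)-\tfrac n2(1+o(1))\mu(z^2)\\
&\ge cn\|z\|_2^2-L^C\sqrt{n\lambda m}\,\|z\|_2 .
\end{aligned}
$$
The last expression is at least $-L^C\lambda m$. $\square$

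### 6.4. Proof of Theorem 3.2

By (2.1), $\lambda\le2\kappa_{i-1}$ and $\kappa_i/\kappa_{i-1}\ge\exp\{\log^2(i+1)\}$. So every split at depth $K$ or more has probability at most $e^{-W\lambda}$, where
$$
W=\tfrac12\exp\{\log^2(i+1)\}.
$$
Since $i\asymp\sqrt L$, the factor $W$ exceeds every fixed power of $L$.

Let $\mathcal E_m$ be the set of forests in $\mathcal E$ with exactly $m\ge1$ deep leaves, and take $f\in\mathcal E_m$. Cut all its trees at depth $K$. This turns a set $J$ of internal nodes into leaves, and $|J|\le m/2$. Give these new leaves auxiliary coefficients, drawn independently from $N(0,\tau^2)$ conditioned on $[-1,1]$. Let $f^\circ$ be the resulting forest, and $g_J$ the sum of the functions on the new leaves. The function $f'$ of Lemma 6.2 is
$$
f'=f^\circ+u,\qquad u=-g_J+P_Kg+v .
$$

We write $u$ in the form needed for Lemma 6.1. The functions $g_J$ and $v$ involve at most $L^Cm$ atoms, with coefficients in $[-1,1]$. Let $\theta$ be the vector of the $r^dm$ coefficients on the deep leaves. By (B2) and (B3), the projection under $P_K$ of a deep atom is a combination of at most $CL^d$ atoms of depth at most $K$, with bounded coefficients. Split each resulting term of $P_Kg$ into $\lceil L^{d+1}\rceil$ equal parts. The squared coefficients of these parts sum to at most $C|\theta|^2/L\le|\theta|^2/4$.

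After padding with zero terms, $u=\sum_{l\le t}c_l\phi_l$ with $\sum_lc_l^2\le t+|\theta|^2/4$. Here $t=\lceil L^C\rceil m\le n^3$ depends on the forest only through $m$. Lemmas 6.1 and 6.2 give
$$
e^{\ell_n(f)}\le\exp\Big\{L^C\lambda m+\frac{|\theta|^2}{4\tau^2}\Big\}\,I_t(f^\circ). \tag{6.10}
$$

We integrate (6.10) over $\mathcal E_m$ and over the auxiliary coefficients. By the branching structure of the prior, their joint law is bounded by $C^m\,\Pi(df^\circ)$ times the prior weight of the subtrees attached to $J$. The factor $C^m$ accounts for the conditioning and for the stopping probabilities $1-p_K$ at the nodes of $J$. For fixed $f^\circ$, the subtrees contribute as follows.

- They contain $m-|J|\ge m/2$ splits, so each shape has weight at most $e^{-W\lambda m/2}$.
- Each shape, including the choice of $J$, is obtained by at most $m$ successive splits in a forest with at most $n^2$ leaves. So there are at most $m(dn^2)^m\le n^{3m}$ shapes.
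- The Gaussian integral of $\exp\{|\theta|^2/(4\tau^2)\}$ equals $2^{r^dm/2}$.

Together with (6.1), this gives
$$
\int_{\mathcal E_m}e^{\ell_n}d\Pi\le e^{L^C\lambda m-W\lambda m/2}\int I_t\,d\Pi\le e^{-W\lambda m/3}M_n .
$$
The sum of $e^{-W\lambda m/3}$ over $m\ge1$ is at most $1/n$. Adding $\Pi(\mathcal E^c\mid\mathbf X_n)\le4/n$ completes the proof. $\square$

## 7. Auxiliary results and remaining proofs

### 7.1. Weighted projections

Supremum-norm bounds for weighted projections are classical for splines on a single mesh; see Huang (2003). The space $H_K$ mixes boxes of all aspect ratios, and we treat it by induction on the dimension.

**Proposition 7.1.** *Let $A\ge1$ and $\beta>0$. Suppose that $A^{-1}\le\omega\le A$, and that for every $J\ge0$ the function $\omega$ oscillates by at most $A2^{-\beta J}$ on each dyadic cube of side $2^{-J}$. Then, with $C=C(d,r,A,\beta)$,*
$$
\|u\|_\infty\le C(K+1)^d\|P_K(\omega u)\|_\infty,\qquad u\in H_K,\ K\ge0 .
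$$

*Proof.* The case $d=0$, in which functions are scalars, is trivial. Let $d\ge1$. For bounded $K$ the claim follows from $\|u\|_2\le A\|P_K(\omega u)\|_2$ and equivalence of norms. We may therefore take $K$ large. Put
$$
J=\lceil(2d+1)\beta^{-1}\log_2(K+1)\rceil ,
$$
so that $dJ\le K$. Let $\bar\omega$ be the average of $\omega$ on dyadic cubes of side $2^{-J}$, and let $y=P_K(\bar\omega u)$.

Let $E_l$ be the projection on $V_J$ in the variable $x_l$. It is bounded in supremum norm by a constant, and it commutes with $P_K$ and with multiplication by $\bar\omega$. Decompose
$$
u=u_0+\dots+u_d,\qquad u_0=E_1\cdots E_du,\qquad u_l=(I-E_l)E_1\cdots E_{l-1}u .
$$
Then $u_l\in H_K$, and $y_l=P_K(\bar\omega u_l)$ satisfies $\|y_l\|_\infty\le C\|y\|_\infty$. Since $\bar\omega u_0\in V_J^{\otimes d}\subset H_K$, we have $y_0=\bar\omega u_0$. Thus $\|u_0\|_\infty\le C\|y\|_\infty$.

For $l\ge1$, expand in the variable $x_l$:
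$$
u_l=\sum_\chi\chi(x_l)u_\chi,\qquad y_l=\sum_\chi\chi(x_l)y_\chi .
$$
Here $\chi$ runs over the univariate basis functions of level $j\in(J,K]$, and $u_\chi$ belongs to the space $H_{K-j}$ in the other $d-1$ variables. For $x_l$ in the support of $\chi$, the weight $\bar\omega$ equals a function $\bar\omega_\chi$ of the other variables. This function satisfies the hypotheses with the same $A$ and $\beta$. Moreover $y_\chi=P_{K-j}(\bar\omega_\chi u_\chi)$ and $\|y_\chi\|_\infty\le\|\chi\|_1\|y_l\|_\infty$. The induction hypothesis gives
$$
\|\chi\|_\infty\|u_\chi\|_\infty\le C(K+1)^{d-1}\|y\|_\infty .
$$
At most $rK$ of the functions $\chi$ are nonzero at any point. Hence $\|u\|_\infty\le C(K+1)^d\|y\|_\infty$.

Finally $\|\omega-\bar\omega\|_\infty\le A(K+1)^{-2d-1}$. By (3.1),
$$
\|u\|_\infty\le C(K+1)^d\|P_K(\omega u)\|_\infty+C(K+1)^{-1}\|u\|_\infty ,
$$
and for large $K$ the last term is absorbed on the left. $\square$

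The weight $\omega$ of Section 3.1 satisfies these hypotheses uniformly over $\Sigma(s,R)$. Indeed, $D_jf_0$ is a polynomial on each dyadic box with sides $2^{-j_1},\dots,2^{-j_d}$. So it oscillates by at most $C2^{-s|j|}\min(1,2^{|j|-J})$ on a dyadic cube of side $2^{-J}$. The sum over $j$ is at most $C2^{-\beta J}$ for $\beta=\min(s,1)/2$. In regression we decrease $\beta$, if necessary, to the Hölder exponent of $q$.

### 7.2. Proof of Lemma 3.2

*(i)* Define operators $G$ and $G_n$ on $H_K$ by
$$
\langle Gu,u'\rangle=\int\omega uu',\qquad \langle G_nu,u'\rangle=\mu_0(uu').
$$
Put $E=I-G^{-1}G_n$, which is zero in density estimation. By Proposition 7.1, (3.1) and (3.3), both $G^{-1}$ and $G_n$ have norm at most $CL^d$ as operators in supremum norm. Hence $\|E\|_{\infty\to\infty}\le L^{2d+1}$.

Since $n^{\eta_K}\ge\exp(L^{3/4})$, Lemma 3.1(b) gives
$$
\|E\|_{2\to2}\le CL^dn^{-\eta_K/2}\le n^{-\eta_K/3}.
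$$
By (B1), $\|u\|_2\le\|u\|_\infty\le\sqrt n\,\|u\|_2$ on $H_K$. So for $l_0=\lceil3/\eta_K\rceil$ we have $\|E^{l_0}\|_{\infty\to\infty}\le n^{-1/2}$. The Neumann series then yields
$$
\|(I-E)^{-1}\|_{\infty\to\infty}\le2\sum_{l<l_0}L^{(2d+1)l}\le L^{C/\eta_K}.
$$
The claim follows from $u=(I-E)^{-1}G^{-1}G_nu$ and $\|G_nu\|_\infty\le CL^d\|u\mu_0\|_K$.

*(ii)* We use a fixed point argument; compare the local inversion of the moment map in Barron and Sheu (1991). Let $u_0\in H_K$ satisfy $\|u_0-f_0\|_\infty=e_K$. By (i), we can define a continuous map $\Phi:H_K\to H_K$ through
$$
\mu_0(\Phi(u)\psi)=\nu\big[\{b'(F)-b'(u_0+u)+b''(f_0)u\}\psi\big],\qquad|\psi|\le K .
$$
For $\|u\|_\infty\le1$, Taylor's formula shows that the expression in braces differs uniformly from $b'(F)-b'(f_0)$ by at most $C(e_K+\|u\|_\infty^2)$. By (i) and (3.3),
$$
\|\Phi(u)\|_\infty\le C_3\Lambda_K(\delta+\|u\|_\infty^2).
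$$
Put $\varrho=2C_3\Lambda_K\delta$. Since $\delta\le\Lambda_K^{-3}$ and $\Lambda_K\ge L$, we have $\varrho\le1$ and $\varrho^2\le\delta$. So $\Phi$ maps the ball $\{\|u\|_\infty\le\varrho\}$ into itself, and Brouwer's theorem gives a fixed point $u$. The function $F_K=u_0+u$ satisfies $S_{F_K}=S_F$ on $H_K$ and $\|F_K-f_0\|_\infty\le\varrho+e_K$.

If $F_1,F_2\in H_K$ have the same score on $H_K$, then
$$
\nu[\{b'(F_1)-b'(F_2)\}(F_1-F_2)]=0 .
$$
Since $b'$ is strictly increasing, $F_1=F_2$ holds $\nu$-almost everywhere, and hence everywhere by (i). $\square$

### 7.3. Proof of Lemma 3.1

*(a)* There are at most $n$ boxes and atoms to consider, and $n|B|\ge\exp(L^{3/4})$. Bernstein's inequality and a union bound give the bounds on $\mathbb P_n(B)$, and on the score in density estimation. In regression, given the design, $S_{f_0}(\phi)$ is centred and sub-Gaussian with variance proxy at most $\mathbb P_n(B)/n$, so a union bound applies again. The bound on $\sum_iY_i^2$ follows from Chebyshev's inequality.

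*(b)* In density estimation the left side is zero. In regression we use the following form of the matrix Bernstein inequality (Tropp, 2012). Let $A_1,\dots,A_n$ be independent, identically distributed, positive semidefinite matrices of size at most $n$, with $\|A_1\|\le U$ and $\|\mathbb EA_1\|\le C$. Then, for $0<x\le1$,
$$
\Pr\Big(\Big\|n^{-1}\sum_iA_i-\mathbb EA_1\Big\|>x\Big)\le2n\exp(-cnx^2/U).
$$
Take $A_i=\big(b''(f_0(X_i))\psi(X_i)\psi'(X_i)\big)_{|\psi|,|\psi'|\le K}$. By (B1) we can choose $U=CL^d2^K$; summing level by level improves this to $U=CL^{d-1}2^K$. With $x=L^d\sqrt{2^K/n}$, the probability is at most $2n\exp(-cL^{d+1})$. A union bound over $K$ finishes the proof.

*(c)* By Assumption 1, the size of a tree is dominated, whatever $K$, by a constant plus the total size of a bounded number of subcritical Galton–Watson trees with at most two offspring. It therefore has an exponential moment. So does the total number of leaves, because $T$ is geometric. With the Gaussian tail bound, this gives $\Pi_K(\mathcal G^c)\le e^{-cn^2}$.

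Likelihood ratios have expectation one. By Markov's inequality and a union bound, with probability tending to one,
$$
\int_{\mathcal G^c}e^{\ell_n(f)-\ell_n(f_0)}\,\Pi_K(df)\le e^{-cn^2/2}\qquad\text{for all }K\le K_n .
$$
Forests consisting of one unsplit tree show that $\Pi_K(\|f\|_\infty\le1)\ge c$. For such $f$, part (a) gives $\ell_n(f)-\ell_n(f_0)\ge-Cn$. Thus $\Pi_K(\mathcal G^c\mid\mathbf X_n)\le Ce^{Cn-cn^2/2}\le1/n$. $\square$
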